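\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}{Open Problem}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\act}{act}

\title{\bf Domination in Cartesian Products and Token Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a Cartesian product of arbitrary graphs of bounded degree, and let $D$ be its average degree. We prove that the domination number of $X$ is $(1+o(1))|V(X)|/D$ as $D\to\infty$. More generally, for every fixed $R$, the least number of balls of radius $R$ that cover $X$ is $(1+o(1))R!\,|V(X)|/D^R$. Thus the sphere-covering bound, recently shown to be asymptotically tight for hypercubes, is asymptotically tight whatever the factors are. The same formulas hold for the $k$-token graph of any $n$-vertex graph of bounded degree without isolated vertices, as $\min\{k,n-k\}\to\infty$. Both results follow from one randomized construction, which needs no symmetry in the underlying graphs.
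\end{abstract}

\section{Introduction}\label{sec:intro}

Several covering problems ask for a small set of vertices that is close to every vertex of a large graph. In a hypercube such a set is a covering code; see \cite{CHLL} for a thorough account. In a planar grid, the radius-one problem was solved exactly in \cite{GPRT}. For a graph $X$ and an integer $R\geq1$, let $\gamma_R(X)$ be the least size of a set $C\subseteq V(X)$ such that every vertex is within distance $R$ of $C$. Then $\gamma(X):=\gamma_1(X)$ is the \emph{domination number}. Dividing $|V(X)|$ by the size of a typical ball gives a lower estimate, the \emph{sphere-covering bound}. It is often far from the truth. Every $\Delta$-regular graph satisfies
\begin{equation}\label{eq:log}
\frac{|V(X)|}{\Delta+1}\leq\gamma(X)\leq\frac{1+\ln(\Delta+1)}{\Delta+1}\,|V(X)|
\end{equation}
(see \cite{AS}), and for random regular graphs of large degree the upper bound is asymptotically correct \cite{AW}.

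Hypercubes behave differently. Kabatyanskii and Panchenko \cite{KP} proved that the $n$-cube has domination number $(1+o(1))2^n/n$. Cohen, Honkala, Litsyn and Lobstein \cite[Chapter 12]{CHLL} conjectured that the sphere-covering bound for the $n$-cube is asymptotically tight for every fixed radius. This conjecture was recently proved by Liu \cite{Liu}, who reports independent proofs in \cite{Hex,Nilsson}; the first of these concerns all prime-power alphabets. All these results are about Cartesian powers of complete graphs. They leave open whether the logarithm in \eqref{eq:log} disappears in the powers of \emph{every} graph, and with which constant.

A similar question arises for token graphs. The \emph{$k$-token graph} $F_k(G)$ of Fabila-Monroy et al.\ \cite{Token} has the $k$-subsets of $V(G)$ as vertices, and joins two of them if their symmetric difference is an edge of $G$. Its domination number has been studied for paths when $k=2$ \cite{ALR}, for stars and complete graphs \cite{FG,AHT,CDT}, and for complete bipartite graphs and other graphs with domination number two \cite{CCPSS,BCGT}. We know of no asymptotic formula for general $G$.

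This paper answers both questions for graphs of bounded degree. We show that
\begin{equation}\label{eq:main}
\gamma_R(X)=(1+o(1))\,\frac{R!\,|V(X)|}{D^R},\qquad\text{where $D$ is the average degree of $X$,}
\end{equation}
for every fixed $R$, in the following cases. It holds when $X=F_k(G)$, where $G$ has $n$ vertices, bounded degree and no isolated vertex, and $\min\{k,n-k\}\to\infty$ (Section~\ref{sec:token}). It holds when $X$ is a Cartesian product of graphs of bounded degree and $D\to\infty$; the factors may be different and arbitrarily large (Section~\ref{sec:prod}). For $R=1$ and regular factors, the degree may even be exponential in a power of the number of factors (Section~\ref{sec:prod}). The construction behind these results is given in Sections~\ref{sec:chains} and~\ref{sec:almost}. We finish with some questions (Section~\ref{sec:open}).

A useful example is the $n$-dimensional grid with side $m\geq 2$, the $n$-th power of the path $P_m$. Here \eqref{eq:main} gives
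$$\gamma(P_m^{\,n})=(1+o(1))\,\frac{m^{n+1}}{2(m-1)n}\qquad(n\to\infty).$$
As far as we know, this is new already for $m=3$. The proof in \cite{Liu} colours a smaller cube so that the neighbours of every vertex receive distinct colours and use nearly all the colours. No such colouring is available for a general factor. We replace it by a random process in which each vertex has several chances to be dominated.

\section{Basic Properties}\label{sec:basic}

All graphs are finite and simple, and $[M]:=\{1,\dots,M\}$. A \emph{configuration} in a graph $\Gamma$ is a subset of $V(\Gamma)$, viewed as a placement of tokens. Let $F(\Gamma)$ be the disjoint union of the graphs $F_k(\Gamma)$ for $0\leq k\leq|V(\Gamma)|$. An edge of $\Gamma$ is \emph{active} at a configuration $x$ if exactly one of its ends is in $x$. For $A\subseteq E(\Gamma)$, let $\act_A(x)$ be the number of edges of $A$ that are active at $x$. The degree of $x$ in $F(\Gamma)$ is $\act_{E(\Gamma)}(x)$. If $\Gamma$ has maximum degree at most $\Delta$, then adjacent configurations have degrees differing by at most $2\Delta$.

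Cartesian products appear as induced subgraphs of token graphs \cite[Section 7]{Token}. We need the following case. If $\Gamma$ is the disjoint union of $G_1,\dots,G_n$, then the configurations with exactly one token in each $G_i$ form a union of components of $F(\Gamma)$, isomorphic to $G_1\square\cdots\square G_n$.

\begin{lemma}\label{lem:ball}
Fix $\Delta$ and $R$. Let $\Gamma$ have maximum degree at most $\Delta$, and let $x$ have degree $h\geq1$ in $F(\Gamma)$. The number of configurations within distance $R$ of $x$ is $h^R/R!+O(h^{R-1})$. So is the number obtained from $x$ by moving tokens along $R$ pairwise disjoint active edges.
\end{lemma}

\begin{proof}
There are $O(h^{R-1})$ walks from $x$ of length less than $R$, and $O(h^{R-1})$ walks of length $R$ in which two steps use intersecting edges of $\Gamma$. Every other walk of length $R$ uses $R$ disjoint edges that are active at $x$, and its end depends only on the set of these edges. This gives both upper bounds. All but $O(h^{R-1})$ sets of $R$ active edges are induced matchings of $\Gamma$. An induced matching is determined by its vertex set, so distinct ones lead to distinct configurations. This gives both lower bounds.
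\end{proof}

\begin{lemma}\label{lem:cube}
The $m$-cube $Q_m$ satisfies $\gamma_R(Q_m)\leq(2R/m)^R\,2^m$ for all $m\geq1$.
\end{lemma}

\begin{proof}
Take $R$ disjoint groups of $s:=\lfloor m/R\rfloor$ coordinates, and choose $j$ with $2^j\leq s+1<2^{j+1}$. Require $2^j-1$ coordinates of each group to form a word of the Hamming code. Every vertex is within distance $R$ of the resulting set. Its density is $2^{-jR}$, and $2^{-j}<2/(s+1)<2R/m$.
\end{proof}

We use the following form of the Chernoff--Bernstein inequality. If $Z$ is a sum of independent random variables with values in $[0,b]$, and $\EE Z\leq D$ and $0<s\leq D$, then
\begin{equation}\label{eq:chernoff}
\Pr(|Z-\EE Z|\geq s)\leq2\exp(-s^2/3bD).
\end{equation}

To treat all radii at once, we allow several tokens to move together. An \emph{$r$-rule} on a finite set $V$ is an unordered pair $\{P,Q\}$ of disjoint subsets of $V$ whose \emph{support} $P\cup Q$ has size $r$. The rule is \emph{available} at a configuration $x\subseteq V$ if $x\cap(P\cup Q)\in\{P,Q\}$. Applying it gives the \emph{neighbour} $x\triangle(P\cup Q)$, at which the rule is again available. So a set of $r$-rules defines a graph on the subsets of $V$. Distinct rules available at $x$ give distinct neighbours. The \emph{load} of $x$ is the maximum, over $v\in V$, of the number of rules that are available at $x$ and have $v$ in their support. Note that $F(\Gamma)$ is defined by the $2$-rules $\{\{u\},\{v\}\}$ with $uv\in E(\Gamma)$, and that all its loads are at most the maximum degree of $\Gamma$.

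\section{Chains and Centres}\label{sec:chains}

Throughout this section and the next, we fix a set of $r$-rules on $V$ and an integer $T\geq2$. We shall split $V$ into blocks, and classify the rules by the blocks that they touch. Nearly every configuration will be given a list of $T$ classes of rules, and in round $t$ it will try to be dominated through the $t$-th class on its list. This section prepares the lists. Lemma~\ref{lem:families}, and the use of lines in $\FF_q^2$ to select one member of a family, are adapted from Liu \cite[Section 4]{Liu}, who credits these devices also to \cite{Hex,Nilsson}.

\begin{lemma}\label{lem:families}
Let $s\geq2$ and $0<\xi<1$. There are an integer $M$, a power of two $q\geq1/\xi$, a group $H=\FF_2^h$, elements $a_1,\dots,a_M\in H$, and for each $z\in H$ a family $\cM_z$ of at most $q$ pairwise disjoint $s$-subsets of $[M]$, such that:
\begin{enumerate}[(a)]
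\item $a_S:=\sum_{i\in S}a_i$ equals $z$ for every $S\in\cM_z$;
\item $\sum_z|\cM_z|\geq(1-\xi)q|H|$;
\item $M^s/s!\leq q|H|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a power of two $q\geq4/\xi^2$, let $h\to\infty$, and put $M:=\lfloor(s!\,q|H|)^{1/s}\rfloor$. Then (c) holds, and $\lambda:=\binom Ms/|H|$ tends to $q$. Choose the $a_i$ independently and uniformly. The sums $a_S$ over distinct $s$-sets are uniform and pairwise independent. So the number $Y_z$ of $s$-sets with sum $z$ has mean $\lambda$ and variance at most $\lambda$. The number $Y'_z$ of ordered pairs of distinct intersecting $s$-sets, both with sum $z$, has mean at most $\lambda^2s^2/M=o(1)$. Discard every set with sum $z$ that meets another such set, and let $\cM_z$ consist of as many of the rest as possible, up to $q$. Then $|\cM_z|\geq q-|Y_z-q|-Y_z'$. Hence $\EE|\cM_z|\geq q-\sqrt q-o(1)\geq(1-\xi)q$ for large $h$, and some choice of the $a_i$ satisfies (b).
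\end{proof}

Apply Lemma~\ref{lem:families} with $s=rT$ and a value of $\xi$ to be chosen later, and let $\cM:=\bigcup_z\cM_z$. A \emph{direction} is an $r$-subset of $[M]$. A \emph{chain} is a sequence $c=(d_1,\dots,d_T)$ of disjoint directions whose union, the \emph{base} of $c$, belongs to $\cM$. Each $S\in\cM$ is the base of $J:=(rT)!/(r!)^T$ chains. Number them by the elements of $\ZZ_J$, and put $\theta:=1/(qJ)$.

For each $z$, assign distinct one-dimensional subspaces $\ell_S$ of $\FF_q^2$ to the sets $S\in\cM_z$. Let
$$B:=\prod_{z\in H}\FF_q^2\times\prod_{S\in\cM}\ZZ_J,$$
and write $g_z$ and $g_S$ for the coordinates of $g\in B$. For $S\in\cM_z$, define the homomorphism
$$\psi_S\colon B\to(\FF_q^2/\ell_S)\times\ZZ_J,\qquad \psi_S(g):=(g_z+\ell_S,\;g_S).$$
Its range has $1/\theta$ elements. For a chain $c$ with base $S$, let $w(c)$ be the element of this range with first entry $0$ and second entry the number of $c$. For $i\in[M]$, let
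$$L_i:=\{g\in B:\ g_z\in\ell_S\text{ and }g_S=0\text{ whenever }i\in S\in\cM_z\}.$$
Since $i$ lies in at most one member of each $\cM_z$, and distinct lines span $\FF_q^2$,
\begin{equation}\label{eq:psi}
\psi_S\text{ vanishes on }L_i\text{ if }i\in S,\qquad\psi_S\text{ is surjective on }L_i\text{ if }i\notin S.
\end{equation}
For a direction $d$, put $L_d:=\sum_{i\in d}L_i$. Each $L_i$, and hence each $L_d$, is the direct product of its projections to the coordinates of $B$.

Now choose a random \emph{labelling} of $V$. Independently for each $v\in V$, pick a uniform $b(v)\in[M]$ and then a uniform $\beta_v\in L_{b(v)}$. For $I\subseteq[M]$, let $V(I):=b^{-1}(I)$. Also choose independent uniform \emph{offsets} $\alpha_0\in H$ and $\beta_0\in B$. For a configuration $x$, define
$$\alpha(x):=\alpha_0+\sum_{v\in x}a_{b(v)},\qquad\beta(x):=\beta_0+\sum_{v\in x}\beta_v.$$
A rule has \emph{direction} $d$ if $b$ maps its support onto $d$. Suppose that such a rule takes $x$ to $y$. We then call $y$ a \emph{$d$-neighbour} of $x$. In this case $\alpha(y)=\alpha(x)+a_d$, and the \emph{shift} $\beta(y)-\beta(x)$ lies in $L_d$.

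A configuration $y$ \emph{carries} a chain $c$ with base $S$ if $\alpha(y)=a_S$ and $\psi_S(\beta(y))=w(c)$.

A \emph{slot} of \emph{round} $t$ is a sequence $\sigma=(d_1,\dots,d_{t-1},*,d_{t+1},\dots,d_T)$ obtained from a chain by blanking its $t$-th entry. Let $E(\sigma)$ be the union of its $T-1$ directions. Let $\sigma[d]$ be the sequence obtained by putting $d$ in the blank. Let $\cD(\sigma)$ be the set of directions $d$ for which $\sigma[d]$ is a chain, and let $K(\sigma):=|\cD(\sigma)|\geq1$. A configuration $x$ is a \emph{$\sigma$-centre} if
$$\alpha(x)=a_{E(\sigma)}\qquad\text{and}\qquad\psi_{E(\sigma)\cup d}(\beta(x))=w(\sigma[d])\quad\text{for all }d\in\cD(\sigma).$$

\begin{lemma}\label{lem:centres}
Let $\sigma$ be a slot, let $d\in\cD(\sigma)$, and put $E:=E(\sigma)$ and $K:=K(\sigma)$.
\begin{enumerate}[(a)]
\item Every $d$-neighbour of a $\sigma$-centre carries $\sigma[d]$.
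\item Suppose that $\alpha(x)=\alpha(x')$, and that $x$ and $x'$ agree outside $V(E)$. Then $x$ is a $\sigma$-centre if and only if $x'$ is.
\item Given the labelling, each configuration is a $\sigma$-centre with probability $\theta^K/|H|$.
\item Suppose that $y$ carries $\sigma[d]$. There is a set of exactly $\theta^{K-1}|L_d|$ elements of $L_d$ such that a $d$-neighbour of $y$ is a $\sigma$-centre if and only if its shift lies in this set.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the first half of \eqref{eq:psi}.

The sets $E\cup d'$ with $d'\in\cD(\sigma)$ are distinct members of $\cM$, and all contain the nonempty set $E$. So they belong to different families $\cM_z$. Hence the $K$ maps $\psi_{E\cup d'}$ depend on disjoint sets of coordinates of $B$. Each is surjective on $B$, so they are jointly surjective. Since $(\alpha(x),\beta(x))$ is uniform in $H\times B$, this proves (c).

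Now let $y$ carry $\sigma[d]$. Every $d$-neighbour of $y$ satisfies the condition on $\alpha$ and the condition indexed by $d$ in the definition of a $\sigma$-centre. For $d'\in\cD(\sigma)\setminus\{d\}$, some element of $d$ lies outside $E\cup d'$. So $\psi_{E\cup d'}$ is surjective on $L_d$ by \eqref{eq:psi}. Since $L_d$ is a direct product over the coordinates, these $K-1$ maps are jointly surjective on $L_d$. The remaining conditions therefore hold for a fraction $\theta^{K-1}$ of the shifts. This proves (d).
\end{proof}

\section{Almost Dominating Sets}\label{sec:almost}

In this section we dominate almost all configurations of degree close to a given number $D$, using a set of density close to $1/D$. For $0<\eta<1$, call a configuration $y$ \emph{$(D,\eta)$-smooth} if its degree differs from $D$ by at most $\eta D$, and every configuration within distance $1/\eta$ of $y$ has load at most $\eta^3D$. Such a $y$ has positive degree, and so it can exist only if $D\geq\eta^{-3}$. We assume this inequality from now on.

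The construction proceeds in small random steps, as in R\"odl's nibble \cite{Rodl}. A direct nibble would need a configuration all of whose neighbours are still undominated. If they behaved independently, this would have probability exponentially small in $D$. We arrange that all the $d$-neighbours of a centre have the same fate so far, which leaves only $K(\sigma)$ conditions.

Fix $\delta>0$. We regard $r,T,\xi,\delta$ and the objects from Lemma~\ref{lem:families} as constants, and take $\eta$ small in terms of them. In this section $o(1)$ tends to $0$ with $\eta$, uniformly in $V$, the rules, $D$, and the configurations concerned. Put
$$D_*:=\frac{r!\,D}{M^r},\qquad u_t:=e^{-\delta(t-1)},\qquad p_\sigma:=\frac{\delta}{D_*\,(\theta u_t)^{K(\sigma)-1}},$$
where $t$ is the round of the slot $\sigma$. Then $p_\sigma=O(1/D)$, so $p_\sigma\leq1$.

Let $\sigma=(d_1,\dots,d_{t-1},*,d_{t+1},\dots,d_T)$, and put $W_\sigma:=V\setminus V(d_{t+1}\cup\dots\cup d_T)$. For each $\sigma$ and each subset of $W_\sigma$, toss an independent coin that shows heads with probability $p_\sigma$. A $\sigma$-centre $x$ is \emph{marked} if the coin of $(\sigma,x\cap W_\sigma)$ shows heads. Marking thus ignores the directions that come after the blank.

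The following notions are defined together, by recursion on $t$.
\begin{itemize}
\item Let $y$ carry $c=(d_1,\dots,d_T)$, and let $t\in[T+1]$. The pair $(y,c)$ is \emph{free at time $t$} if there is no $s<t$ for which some $d_s$-neighbour of $y$ is an accepted $\sigma$-centre, where $\sigma$ is $c$ with its $s$-th entry blanked.
\item Let $\sigma$ have round $t$. A $\sigma$-centre $x$ is \emph{accepted} if it is marked, and $(y,\sigma[d])$ is free at time $t$ for every $d\in\cD(\sigma)$ and every $d$-neighbour $y$ of $x$.
\end{itemize}
The second definition makes sense by Lemma~\ref{lem:centres}(a). Being free at time $t$ depends only on the coins of rounds before $t$.

\begin{lemma}\label{lem:invariance}
Let $t\in[T]$.
\begin{enumerate}[(a)]
\item Suppose that $y$ and $y'$ carry $c=(d_1,\dots,d_T)$ and agree outside $V(d_t\cup\dots\cup d_T)$. Then $(y,c)$ is free at time $t$ if and only if $(y',c)$ is.
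\item Suppose that $\sigma$ has round $t$, and that $x$ and $x'$ are $\sigma$-centres that agree on $W_\sigma$. Then $x$ is accepted if and only if $x'$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $t$. For (a), let $s<t$, and let $\sigma$ be $c$ with its $s$-th entry blanked. Since $y$ and $y'$ agree on $V(d_s)$, the same rules of direction $d_s$ are available at both. Apply one of them, obtaining $x$ and $x'$. These agree outside $V(d_t\cup\dots\cup d_T)$, and $\alpha(x)=\alpha(x')$. By Lemma~\ref{lem:centres}(b), both are $\sigma$-centres or neither is. By (b) for round $s$, both are accepted or neither is. This proves (a).

For (b), note that $x$ and $x'$ use the same coin. For $d\in\cD(\sigma)$, the same rules of direction $d$ are available at both. Applying one of them gives two configurations that carry $\sigma[d]$ and agree on $W_\sigma$. Now apply (a).
\end{proof}

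In particular, if $x$ is a $\sigma$-centre, $\sigma$ has round $t$ and $d\in\cD(\sigma)$, then either all the $d$-neighbours of $x$ are free at time $t$ (with the chain $\sigma[d]$), or none is.

For a direction $d$ and $g\in L_d$, let $N(y,d,g)$ be the number of $d$-neighbours of $y$ with shift $g$. A \emph{seed} is a $(D,\eta)$-smooth configuration $y$ such that
$$\bigl|N(y,d,g)-D_*/|L_d|\bigr|\leq2\eta D\qquad\text{for all $d$ and $g\in L_d$.}$$
This property depends on the labelling, but not on the offsets or the coins.

\begin{lemma}\label{lem:seeds}
Each $(D,\eta)$-smooth configuration is a seed with probability $1-o(1)$. Every configuration $y$ within distance $2T$ of a seed has load at most $\eta^3D$, and satisfies $N(y,d,g)=(1+o(1))D_*/|L_d|$ for all $d$ and $g\in L_d$.
\end{lemma}

\begin{proof}
Let $y$ be smooth. A rule available at $y$ has direction $d$ with probability $r!/M^r$, and then its shift is uniform in $L_d$. So $\EE N(y,d,g)$ is within $\eta D$ of $D_*/|L_d|$. Rules with disjoint supports behave independently. At most $2D$ rules are available at $y$, and the support of each meets at most $r\eta^3D$ of their supports. So $N(y,d,g)$ has variance at most $2r\eta^3D^2$. By Chebyshev's inequality it differs from its mean by more than $\eta D$ with probability at most $2r\eta$. There are boundedly many pairs $(d,g)$, which proves the first claim.

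The bound on the load holds since $2T\leq1/\eta$. Applying a rule changes neither the availability nor the shift of a rule with disjoint support. So each of the at most $2T$ steps from the seed changes $N(\cdot,d,g)$ by at most $r\eta^3D$. The last claim follows.
\end{proof}

If $y$ carries a chain $c$ with base $S$, call $(c,\,y\setminus V(S))$ the \emph{root} of the pair $(y,c)$. The next lemma is the heart of the proof. It says that pairs with distinct roots are asymptotically independent.

\begin{lemma}\label{lem:indep}
Fix $t\in[T+1]$ and $m\geq1$, and condition on the labelling and the offsets. For $j\in[m]$, let $y_j$ carry $c_j$ and lie within distance $2(T+1-t)$ of a seed. If the pairs $(y_j,c_j)$ have distinct roots, then they are all free at time $t$ with probability $u_t^m+o(1)$. The error term is uniform in the labelling and the offsets.
\end{lemma}

\begin{proof}
We use induction on $t$, for all $m$ at once. At time $1$ every pair is free. Assume the statement for some $t\leq T$. By inclusion--exclusion, for any bounded number of pairs as in the statement, the joint law of the events ``free at time $t$'' is within $o(1)$ of that of independent events of probability $u_t$.

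Now let $(y_1,c_1),\dots,(y_m,c_m)$ satisfy the hypotheses for time $t+1$. Let $e_j$ be the $t$-th direction of $c_j$. Let $\sigma_j$ be $c_j$ with this entry blanked, and put $K_j:=K(\sigma_j)$. A \emph{candidate for $j$} is an $e_j$-neighbour of $y_j$ that is a $\sigma_j$-centre. Candidates for different indices are regarded as different objects. By Lemmas~\ref{lem:centres}(d) and~\ref{lem:seeds}, the number of candidates for $j$ is
\begin{equation}\label{eq:cands}
(1+o(1))\,D_*\,\theta^{K_j-1}.
\end{equation}
A candidate $x$ for $j$ has $K_j-1$ distinct \emph{new roots}, namely
$$\bigl(\sigma_j[d],\ x\setminus V(E(\sigma_j)\cup d)\bigr)\qquad\text{for }d\in\cD(\sigma_j)\setminus\{e_j\}.$$
The new root indexed by $d$ is the root of $(y,\sigma_j[d])$ for every $d$-neighbour $y$ of $x$. Such a neighbour exists by Lemma~\ref{lem:seeds}; choose one to \emph{represent} the new root. It lies within distance $2(T+1-t)$ of a seed. By Lemma~\ref{lem:invariance}(a), $x$ is accepted if and only if it is marked, and $(y_j,c_j)$ and the $K_j-1$ representatives are all free at time $t$.

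We claim that
\begin{equation}\label{eq:few}
\text{a given root is a new root of at most $\eta^3D$ candidates for $j$.}
\end{equation}
Indeed, the root determines $d$. Since $d\neq e_j$, some $i\in e_j$ lies outside $E(\sigma_j)\cup d$. So the root determines $x\cap V(\{i\})$, and hence the unique vertex of $V(\{i\})$ at which $x$ differs from $y_j$. This vertex is in the support of the rule taking $y_j$ to $x$. The bound on the load of $y_j$ now gives \eqref{eq:few}.

Call a candidate \emph{exceptional} if one of its new roots is among the $m$ given roots, and \emph{ordinary} otherwise. By \eqref{eq:few} there are $O(\eta^3D)$ exceptional candidates. So \eqref{eq:cands} also counts the ordinary candidates for $j$.

Distinct ordinary candidates use distinct coins. Two candidates for the same $j$ differ in $V(e_j)\subseteq W_{\sigma_j}$. Suppose that a candidate $x$ for $j$ and a candidate $x'$ for $j'\neq j$ use the same coin. Then $\sigma_j=\sigma_{j'}=:\sigma$, and $x$ and $x'$ agree outside $V(E(\sigma))$. So the root of $(y_{j'},c_{j'})$ is $(\sigma[e_{j'}],\,x\setminus V(E(\sigma)\cup e_{j'}))$. If $e_{j'}=e_j$, this is the root of $(y_j,c_j)$, a contradiction. Otherwise it is a new root of $x$, and $x$ is exceptional.

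Expose the coins of round $t$. Some exceptional candidate is marked with probability $O(\eta^3)$. By \eqref{eq:few}, there are $O(\eta^3D^2)$ pairs of ordinary candidates that share a new root. So both members of some such pair are marked with probability $O(\eta^3)$. Let $Z_j$ be the number of marked ordinary candidates for $j$. The $Z_j$ are independent binomial variables with bounded means. Given $\zeta>0$, we thus have $\sum_jZ_j\leq m'$ with probability at least $1-\zeta$, where $m'$ does not depend on $\eta$.

Suppose that none of these three failures occurs. Then the given pairs, together with the representatives of the new roots of all marked candidates, are boundedly many pairs with distinct roots. Whether they are free at time $t$ does not depend on the coins of round $t$. The given pairs are all free at time $t+1$ exactly when they are all free at time $t$ and each marked candidate has a representative that is not free at time $t$. By induction, this has conditional probability
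$$u_t^m\prod_{j=1}^m\bigl(1-u_t^{K_j-1}\bigr)^{Z_j}+o(1),$$
where $0^0=1$. By \eqref{eq:cands} and the definition of $p_\sigma$,
$$\EE\bigl(1-u_t^{K_j-1}\bigr)^{Z_j}=\bigl(1-p_{\sigma_j}u_t^{K_j-1}\bigr)^{(1+o(1))D_*\theta^{K_j-1}}=e^{-\delta}+o(1).$$
The required probability is therefore within $\zeta+o(1)$ of $u_t^me^{-\delta m}=u_{t+1}^m$. Since $\zeta$ is arbitrary, the induction is complete.
\end{proof}

\begin{theorem}\label{thm:almost}
For all $r\geq1$ and $\eps>0$ there is an $\eta>0$ with the following property. For every set of $r$-rules on a finite set and every $D>0$, there is a random set $\cC$ of configurations such that:
\begin{enumerate}[(a)]
\item each configuration belongs to $\cC$ with probability at most $(1+\eps)/D$;
\item each $(D,\eta)$-smooth configuration has a neighbour in $\cC$ with probability at least $1-\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\eps<1$. Put $\delta:=\eps/2$ and $\xi:=\eps/4$, and choose $T\geq2$ with $u_{T+1}\leq\eps/4$. Let $\eta$ be sufficiently small. If $D<\eta^{-3}$, then no configuration is smooth and we take $\cC=\varnothing$. Otherwise, let $\cC$ consist of the configurations that are adjacent to a seed and are accepted $\sigma$-centres for some slot $\sigma$.

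For (a), fix $x$ and a labelling for which $x$ is adjacent to a seed. Let $\sigma$ be a slot of round $t$, and put $K:=K(\sigma)$. By Lemma~\ref{lem:centres}(c), $x$ is a $\sigma$-centre with probability $\theta^K/|H|$. In that case choose one $d$-neighbour of $x$ for each $d\in\cD(\sigma)$. The resulting $K$ pairs have distinct chains, and so distinct roots. By Lemmas~\ref{lem:invariance}(a) and~\ref{lem:indep}, $x$ is then accepted with probability $(1+o(1))p_\sigma u_t^K$. The product of the two probabilities is $(1+o(1))\,\theta\delta u_t/(|H|D_*)$.

There are at most $(M^r/r!)^{T-1}$ slots of each round, and $\sum_t\delta u_t\leq\delta/(1-e^{-\delta})\leq1+\delta$. Hence
\begin{align*}
\Pr(x\in\cC)&\leq(1+\delta+o(1))\Bigl(\frac{M^r}{r!}\Bigr)^{T}\frac{\theta}{|H|\,D}\\
&=(1+\delta+o(1))\,\frac{M^{rT}}{(rT)!\,q\,|H|}\cdot\frac1D\ \leq\ \frac{1+\eps}{D},
\end{align*}
by Lemma~\ref{lem:families}(c).

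For (b), let $y$ be smooth. By Lemma~\ref{lem:seeds}, it is a seed with probability $1-o(1)$. Fix such a labelling. If $\alpha(y)=z$ and $\beta(y)_z\in\ell_S$ for some $S\in\cM_z$, then $y$ carries the chain with base $S$ and number $\beta(y)_S$. So, by Lemma~\ref{lem:families}(b), $y$ carries a chain with probability at least
$$\frac1{|H|}\sum_{z\in H}|\cM_z|\,\frac{q-1}{q^2}\geq(1-\xi)^2.$$
Fix such offsets, and such a chain $c$. By Lemma~\ref{lem:indep}, the pair $(y,c)$ is free at time $T+1$ with probability $u_{T+1}+o(1)$. If it is not free, then $y$ has a neighbour in $\cC$. Altogether, $y$ has no neighbour in $\cC$ with probability at most $2\xi+u_{T+1}+o(1)\leq\eps$.
\end{proof}

\section{Token Graphs}\label{sec:token}

We now dominate the configurations that Theorem~\ref{thm:almost} misses. Following the treatment of covering codes in \cite{CEK,KSV}, we keep a few moves in reserve for this purpose.

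\begin{lemma}\label{lem:complete}
Fix $\Delta,R\geq1$. Consider a sequence of graphs $\Gamma$ of maximum degree at most $\Delta$. For each, let $X$ be a nonempty union of components of $F(\Gamma)$, and let $\mu\colon E(\Gamma)\to[0,1]$ be a weighting with total weight $D\to\infty$. Suppose that, uniformly in $A\subseteq E(\Gamma)$, the fraction of $x\in V(X)$ with
$$|\act_A(x)-\mu(A)|>D^{2/3}$$
is $o(D^{-R})$. Then $\gamma_R(X)=(1+o(1))R!\,|V(X)|/D^R$.
\end{lemma}

\begin{proof}
All but $o(|V(X)|)$ configurations of $X$ have degree $(1+o(1))D$. A ball of radius $R$ containing one of them has a centre of degree $(1+o(1))D$. By Lemma~\ref{lem:ball}, it has $(1+o(1))D^R/R!$ vertices. This proves the lower bound.

For the upper bound, fix $0<\rho<1/(4\Delta)$. Build a matching $N$ of $\Gamma$ greedily, scanning the edges in order of decreasing weight, and stop as soon as $\mu(N)\geq\rho D$. At every stage, each edge meeting $V(N)$ meets an edge of $N$ that is at least as heavy. So these edges have total weight at most $2\Delta\mu(N)$. In particular a maximal $N$ would have weight at least $D/(2\Delta)$, so we do stop, and then $\mu(N)\leq\rho D+1$. Let $\Gamma':=\Gamma-V(N)$ and $D':=\mu(E(\Gamma'))$. Then
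$$(1-2\Delta\rho)D-2\Delta\leq D'\leq D.$$
Call $y\in V(X)$ \emph{good} if $|\act_{E(\Gamma')}(y)-D'|\leq D^{2/3}$ and $\act_N(y)\geq\rho D/2$. The fraction of configurations that are not good is $o(D^{-R})$.

Consider the $2R$-rules $\{\{v_1,\dots,v_R\},\{v'_1,\dots,v'_R\}\}$ on $V':=V(\Gamma')$, where $v_1v'_1,\dots,v_Rv'_R$ are disjoint edges of $\Gamma'$. Each is a sequence of $R$ token moves. Let $\eta$ be given by Theorem~\ref{thm:almost} for $r=2R$ and $\eps:=\rho^{R+1}$. Suppose that $y$ is good. By Lemma~\ref{lem:ball}, the number of rules available at $y\cap V'$ is $(1+o(1))(D')^R/R!$. Every configuration within $1/\eta$ rule applications of $y\cap V'$ has $O(D)$ active edges, and hence load $O(D^{R-1})$. So $y\cap V'$ is $((D')^R/R!,\eta)$-smooth once $D$ is large. Let $\cC$ be the corresponding random set from Theorem~\ref{thm:almost}, and put
$$C:=\{x\in V(X):x\cap V'\in\cC\}.$$
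Then $\EE|C|\leq(1+\eps)R!\,|V(X)|/(D')^R$. If one rule takes $y\cap V'$ into $\cC$, then the same token moves take $y$ into $C$. Let $U$ be the set of good $y$ for which no rule does so. Then $\EE|U|\leq\eps|V(X)|$.

Moving a token along an edge of $N$ changes neither $y\cap V'$ nor the set of active edges of $N$. So these moves partition $U$ into hypercubes, each of dimension at least $\rho D/2$. Cover each of them using Lemma~\ref{lem:cube}. Add $C$, and all configurations that are not good. Taking expectations,
$$\frac{\gamma_R(X)}{|V(X)|}\leq\frac{(1+\eps)R!}{(D')^R}+\eps\Bigl(\frac{4R}{\rho D}\Bigr)^R+o(D^{-R})\leq\frac{R!+O(\rho)+o(1)}{D^R},$$
where the constant in $O(\rho)$ depends only on $\Delta$ and $R$. Now let $\rho\to0$.
\end{proof}

\begin{theorem}\label{thm:token}
Fix $\Delta,R\geq1$. Let $G$ be a graph with $n$ vertices, maximum degree at most $\Delta$, and no isolated vertex. As $\min\{k,n-k\}\to\infty$, uniformly in $G$,
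$$\gamma_R(F_k(G))=(1+o(1))\,R!\binom nk\Bigl(\frac{n^2}{2k(n-k)|E(G)|}\Bigr)^R.$$
\end{theorem}

\begin{proof}
Complementation shows that $F_k(G)\simeq F_{n-k}(G)$, so assume that $k\leq n/2$. Put $p:=k/n$, and give each edge of $G$ the weight $2p(1-p)$. The total weight is $D=2k(n-k)|E(G)|/n^2$. Since $|E(G)|\geq n/2$, we have $D\geq k/2$.

Let $x$ contain each vertex independently with probability $p$. Every $A\subseteq E(G)$ is a disjoint union of at most $2\Delta$ matchings $A'$, and each $\act_{A'}(x)$ is binomial with mean $\mu(A')\leq D$. By \eqref{eq:chernoff},
$$\Pr\bigl(|\act_A(x)-\mu(A)|>D^{2/3}\bigr)\leq\exp(-\Omega(D^{1/3})).$$
The variable $|x|$ has mode $k$ and variance at most $k$, so $\Pr(|x|=k)=\Omega(k^{-1/2})$ by Chebyshev's inequality. Conditioning on this event makes $x$ uniform in $F_k(G)$, and multiplies the bound above by $O(D^{1/2})$. Hence Lemma~\ref{lem:complete} applies to $X=F_k(G)$.
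\end{proof}

The average degree of $F_k(G)$ is $2k(n-k)|E(G)|/(n(n-1))$, so Theorem~\ref{thm:token} agrees with \eqref{eq:main}. For paths it gives
$$\gamma(F_k(P_n))=(1+o(1))\,\frac{n}{2k(n-k)}\binom nk.$$
Note that some assumption on $k$ is needed, since $F_1(G)\simeq G$ and $G$ may be a random regular graph.

\section{Cartesian Products}\label{sec:prod}

The average degree of a Cartesian product is the sum of the average degrees of its factors.

\begin{theorem}\label{thm:product}
Fix $\Delta,R\geq1$. Let $G_1,\dots,G_n$ be graphs of maximum degree at most $\Delta$, and let $X:=G_1\square\cdots\square G_n$ have average degree $D$. As $D\to\infty$, uniformly in the factors,
$$\gamma_R(X)=(1+o(1))\,\frac{R!\,|V(X)|}{D^R}.$$
\end{theorem}

\begin{proof}
Let $\Gamma$ be the disjoint union of the $G_i$, and view $X$ as a union of components of $F(\Gamma)$, as in Section~\ref{sec:basic}. Give each edge of $G_i$ the weight $2/|V(G_i)|$. The total weight is $D$. In a uniform $x\in V(X)$ the $n$ tokens are placed independently. So, for $A\subseteq E(\Gamma)$, the variable $\act_A(x)$ is a sum of independent terms in $[0,\Delta]$, and its mean is $\mu(A)\leq D$. By \eqref{eq:chernoff}, the hypothesis of Lemma~\ref{lem:complete} holds.
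\end{proof}

Taking every factor to be $K_2$ recovers the theorem of \cite{Liu}. At the other extreme, every factor may be a random regular graph, which on its own misses the sphere-covering bound by a logarithmic factor. The constant $\eta$ in Theorem~\ref{thm:almost} does not depend on $\Delta$, and so few factors suffice to remove this logarithm.

\begin{theorem}\label{thm:regular}
For every $\eps>0$ there is an $n_0$ with the following property. Let $X$ be a Cartesian product of $n$ graphs, each $\Delta$-regular with $\Delta\geq1$. If $n\geq n_0$ and $n\geq(\ln\Delta)^\eps$, then
$$\frac{|V(X)|}{n\Delta+1}\leq\gamma(X)\leq(1+\eps)\,\frac{|V(X)|}{n\Delta}.$$
\end{theorem}

\begin{proof}
The lower bound is in \eqref{eq:log}. For a given $\Delta$, let $f(n)$ be the supremum of $n\Delta\,\gamma(X)/|V(X)|$ over all such products with $n$ factors. By \eqref{eq:log}, $f(n)\leq1+\ln(n\Delta+1)$. Fix an integer $\kappa\geq2/\eps$, and fix $0<\rho\leq1/8$ with $(1+3\rho)/(1-\rho)\leq1+\eps/2$. Let $\eta$ be given by Theorem~\ref{thm:almost} for $r=2$ and the error $\rho^{\kappa+1}$.

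Write $X=Y\square Z$, where $Z$ has $n':=\lceil\rho n\rceil$ factors. View the vertices of $Y$ as configurations. They all have degree $(n-n')\Delta$ and load at most $\Delta$. So they are $((n-n')\Delta,\eta)$-smooth once $n-n'\geq\eta^{-3}$. Let $\cC$ be given by Theorem~\ref{thm:almost}, put $C:=\cC\cap V(Y)$, and let $U$ be the set of vertices of $Y$ with no neighbour in $C$. If $C'$ is a smallest dominating set of $Z$, then $(C\times V(Z))\cup(U\times C')$ dominates $X$. Taking expectations, there is an $n_1$, independent of $\Delta$, such that for all $n>n_1$,
$$f(n)\leq(1+\rho^{\kappa+1})\frac n{n-n'}+\rho^{\kappa+1}\frac n{n'}f(n')\leq1+3\rho+\rho^\kappa f(n').$$
Iterate this until at most $n_1$ factors remain. If it takes $j$ steps, then $\rho^jn\leq n_1$. Hence
$$f(n)\leq\frac{1+3\rho}{1-\rho^\kappa}+\Bigl(\frac{n_1}n\Bigr)^\kappa\bigl(1+\ln(n_1\Delta+1)\bigr).$$
Since $\ln\Delta\leq n^{1/\eps}\leq n^{\kappa/2}$, the last term is at most $\eps/2$ for large $n$.
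\end{proof}

\section{Open Problems}\label{sec:open}

We do not know whether the relation between $n$ and $\Delta$ in Theorem~\ref{thm:regular} is needed. Theorem~\ref{thm:almost} dominates almost all vertices without it.

\begin{open}
Is $\gamma(G^n)=(1+o(1))|V(G)|^n/(n\Delta)$ as $n\to\infty$, uniformly over all $\Delta\geq1$ and all $\Delta$-regular graphs $G$?
\end{open}

Our proofs give no useful bound on the $o(1)$ terms, since the degree must be very large in terms of $M$ and $T$. It would be interesting to find the true rate of convergence, even for $P_3^{\,n}$.

Finally, Kabatyanskii and Panchenko \cite{KP} also showed that the $n$-cube can be almost filled by \emph{disjoint} balls of radius one. Our construction does not give this. Each accepted centre comes with many nearby ones, obtained by moving tokens in the directions that its coin ignores.

\begin{open}
For which connected graphs $G$ can $1-o(1)$ of the vertices of $G^n$ be covered by pairwise disjoint balls of radius one?
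\end{open}

\begin{thebibliography}{99}
\small

\bibitem{AHT} E.~Acosta Troncoso, C.~Hern\'andez-Cruz and A.~Trujillo-Negrete. Token graphs of stars. arXiv:2611.11191, 2026.

\bibitem{ALR} E.~Acosta Troncoso, J.~Lea\~nos and L.~M. Rivera. An asymptotically tight upper bound for the domination number of the 2-token graph of path graphs. arXiv:2601.20216, 2026.

\bibitem{AS} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, 4th edition, 2016.

\bibitem{AW} N.~Alon and N.~Wormald. High degree graphs contain large-star factors. In \emph{Fete of Combinatorics and Computer Science}, pages 9--21. Springer, 2010.

\bibitem{Hex} Asymptotically optimal covering codes and exact-distance partitions for every prime-power alphabet at all lengths. Hexagon preprint 2612.04931, 2026. As cited in \cite{Liu}.

\bibitem{BCGT} G.~Ben\'itez-Bobadilla, F.~E. Contreras-Mendoza, S.~G. G\'omez-Galicia and A.~Trujillo-Negrete. Domination in token graphs of graphs with domination number two. arXiv:2611.15124, 2026.

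\bibitem{CCPSS} N.~Chinman, A.~Cortijo, B.~Pedroni, I.~Seong and L.~Stenger. The domination number of the $k$-token graph of the complete bipartite graph $K_{m,n}$. arXiv:2610.28936, 2026.

\bibitem{CHLL} G.~Cohen, I.~Honkala, S.~Litsyn and A.~Lobstein. \emph{Covering Codes}. North-Holland, 1997.

\bibitem{CEK} J.~N. Cooper, R.~B. Ellis and A.~B. Kahng. Asymmetric binary covering codes. \emph{J. Combin. Theory Ser. A}, 100:232--249, 2002.

\bibitem{CDT} M.~G. Cornet, T.~Dravec and P.~Torres. Domination and total domination in Johnson graphs. arXiv:2610.04675, 2026.

\bibitem{Token} R.~Fabila-Monroy, D.~Flores-Pe\~naloza, C.~Huemer, F.~Hurtado, J.~Urrutia and D.~R. Wood. Token graphs. \emph{Graphs Combin.}, 28:365--380, 2012.

\bibitem{FG} R.~Fabila-Monroy and S.~G. G\'omez-Galicia. Domination number of token graphs. arXiv:2509.16448, 2025.

\bibitem{GPRT} D.~Gon\c{c}alves, A.~Pinlou, M.~Rao and S.~Thomass\'e. The domination number of grids. \emph{SIAM J. Discrete Math.}, 25:1443--1453, 2011.

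\bibitem{KP} G.~A. Kabatyanskii and V.~I. Panchenko. Unit sphere packings and coverings of the Hamming space. \emph{Problemy Peredachi Informatsii}, 24(4):3--16, 1988.

\bibitem{KSV} M.~Krivelevich, B.~Sudakov and V.~H. Vu. Covering codes with improved density. \emph{IEEE Trans. Inform. Theory}, 49:1812--1815, 2003.

\bibitem{Liu} M.~Liu. The minimum density of binary covering codes. arXiv:2612.45940.

\bibitem{Nilsson} W.~Nilsson. Asymptotically optimal binary Hamming coverings at every length. certXiv 2612.00134, 2026. As cited in \cite{Liu}.

\bibitem{Rodl} V.~R\"odl. On a packing and covering problem. \emph{European J. Combin.}, 6:69--78, 1985.

\end{thebibliography}

\end{document}
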